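\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{notations}[definition]{Notations}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}^1}
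\newcommand{\VV}{\mathbb{V}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}

\title{Intersection cohomology of multiplicative Hitchin systems on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the intersection cohomology of the moduli spaces of multiplicative Higgs bundles on the projective line that are regular semisimple at infinity. The group is any simple group and the poles are arbitrary. The cohomology is pure of Tate type. Its Poincar\'e polynomial is the pairing of a character of the Langlands dual group with one explicit kernel built from the coroots. The proof includes a closed formula for a family of weighted orbital integrals on the whole spherical Hecke algebra.
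\end{abstract}

\tableofcontents

\section{Introduction}

A multiplicative Higgs bundle is a Higgs bundle whose field takes values in a group rather than in a Lie algebra. Let $G$ be a complex simple group of adjoint type and rank $r$. Let $T$ be a maximal torus with Lie algebra $\ft$, and let $t\in T$ be regular, meaning that $\alpha(t)\neq 1$ for every root $\alpha$. We consider $G$-bundles $E$ on $\PP$ with an automorphism $g$ defined away from points $z_1,\dots,z_k\in\C$. The pole of $g$ at $z_i$ is bounded by a dominant coweight $\lambda_i$, and near infinity
\[
g(z)\sim t\exp\left(\zeta/z+O(z^{-2})\right)
\]
for a fixed $\zeta\in\ft$. Put $\bl=(\lambda_1,\dots,\lambda_k)$ and $\lambda=\lambda_1+\dots+\lambda_k$. Such pairs exist only if $\lambda$ lies in the coroot lattice $\Lambda$. We assume this, and also that $\lambda\neq0$.

A generic stability parameter $\theta$ gives a moduli space $\M_{\bl}$ of dimension
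\[
d_{\bl}=\langle 2\rho,\lambda\rangle-2r,
\]
see Section \ref{sect_moduli}. For general $\zeta$ every pair is stable, so $\theta$ plays no role. The space $\M_{\bl}$ inherits the singularities of Schubert varieties in the affine Grassmannian. The problem solved in this article is to find its intersection Betti numbers, that is the polynomial
\[
P_c(\M_{\bl},v)=\sum_i \dim IH^i_c(\M_{\bl},\mathbb{Q})\,v^i .
\]

\subsection{Cohomology of Hitchin systems: earlier work}

\subsubsection{Fields with values in a Lie algebra}

Hitchin \cite{Hit} found the Betti numbers of the moduli space of Higgs bundles in rank two. Boden--Yokogawa \cite{BY} treated parabolic bundles in that rank. Arbitrary rank is due to Schiffmann \cite{Sch}, and to Mellit \cite{Mel} in the parabolic case, where the answer was predicted by Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}. For other reductive groups there are structural results, such as the $P=W$ theorem of Su \cite{Su}. We know of no formula for their Betti numbers that covers all types and all genera.

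\subsubsection{Fields with values in a group}

Multiplicative Higgs bundles for a general group were studied as integrable systems by Hurtubise--Markman \cite{HM}, and in connection with the trace formula by Frenkel--Ng\^o \cite{FN}. The case considered here is the one of Elliott--Pestun \cite{EP}. It is the algebraic model for periodic monopoles with Dirac singularities, see Cherkis--Kapustin \cite{CK} and Mochizuki \cite{Moc}. For $G$ of type $ADE$, Nekrasov--Pestun \cite{NP} identify it with the Seiberg--Witten system of a conformal quiver gauge theory. Our proofs use neither interpretation.

In type $A$ the Nahm transform relates these spaces to parabolic Higgs bundles on a punctured sphere, so the results above are available. Apart from cases reachable in this way, the Betti numbers of $\M_{\bl}$ have, to our knowledge, not been computed. The local pieces of the Hitchin fibres were introduced by Kottwitz--Viehmann \cite{KV}. Their dimension and their components are studied by Bouthier \cite{Bou} and Chi \cite{Chi}.

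\subsection{Intersection cohomology of multiplicative Hitchin systems}

\subsubsection{Poincar\'e polynomial}

Let $F$ run over the sets of $r$ linearly independent positive coroots. Write $|\det F|$ for the index in $\Lambda$ of the lattice spanned by $F$. Define the kernel
\begin{equation}\label{eq_kernel}
\VV(q)=\sum_F|\det F|\prod_{\gamma\in F}\frac{e^{\gamma}}{(1-e^{\gamma})(1-q\,e^{\gamma})}=\sum_{\beta\in\Lambda}\VV_\beta(q)\,e^\beta .
\end{equation}
With $[m]_q=1+q+\dots+q^{m-1}$, its coefficients are
\[
\VV_\beta(q)=\sum_{F}\ \sum_{\substack{\beta=\sum_{\gamma\in F}m_\gamma\gamma\\ m_\gamma\geq1}}|\det F|\prod_{\gamma\in F}[m_\gamma]_q .
\]
Let $V_{\lambda_i}$ be the irreducible representation of the dual group with highest weight $\lambda_i$, and put $V_{\bl}=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_k}$. We pair formal sums by declaring the $e^\beta$ orthonormal.

\begin{theorem}\label{th_main}
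For all $z_1,\dots,z_k$, all $\zeta$, all regular $t$ and all generic $\theta$, the intersection cohomology of $\M_{\bl}$ vanishes in odd degrees and is pure of type $(i,i)$ in degree $2i$. Moreover
\[
P_c(\M_{\bl},v)=v^{d_{\bl}}\left\langle \ch V_{\bl},\VV(v^2)\right\rangle .
\]
\end{theorem}

For instance, if $G$ has type $G_2$ and $V_{\bl}$ is the adjoint representation, the even intersection Betti numbers are $1,3,6,12$. The points $z_i$ are allowed to coincide. So the theorem applies both to the partial resolutions of $\M_{(\lambda)}$ obtained by factoring one pole and to the deformations obtained by splitting it. We do not treat fields with a pole at infinity.

\subsubsection{Weighted orbital integrals}

The geometry reduces Theorem \ref{th_main} to a count in the affine Grassmannian $\Gr$. A point $x$ of its neutral component has a moment polytope $\Pol(x)$. Let $\Gr^\theta$ be the locus where this polytope contains $\theta$.

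\begin{theorem}\label{th_orbital}
Let $G$ be split over $\Fq$, let $t\in T(\Fq)$ be regular and let $\mu\in\Lambda$ be dominant. For every $f$ in the spherical Hecke algebra of $G(\Fq(\!(z)\!))$, with Satake transform $\widehat f$,
\[
J_\mu(f):=q^{\langle\rho,\mu\rangle}\sum_{x\in\Gr^\theta(\Fq)}f(x^{-1}tz^\mu x)
=(1-q^{-1})^r\left\langle e^{-\mu}\widehat f,\VV(q^{-1})\right\rangle .
\]
\end{theorem}

Averaging over $\theta$ turns the left side into Arthur's weighted orbital integral for the Levi subgroup $T$, up to normalization. The link between such integrals and stability is due to Chaudouard--Laumon \cite{CL}, see also Chen \cite{Chen}. Sums over bases of coroots occur in \cite{Ar82}, and the behaviour for large $\mu$ is analogous to Arthur's asymptotic formula \cite{Ar06}. What we need, and prove, is that the asymptotic expression is exact down to $\mu=0$.

The proof of Theorem \ref{th_main} has three steps.
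\begin{itemize}
\item The intersection cohomology is unchanged when the poles collide. It is pure, and it is carried by one compact Hitchin fibre. This use of a contracting action goes back to Nakajima's appendix to \cite{CBVdB}, see also \cite{HLRV}.
\item The number $J_\mu(f)$ depends only on the product $e^{-\mu}\widehat f$. We show this with a truncation modelled on the local trace formula \cite{Ar91}.
\item For large $\mu$ the Gindikin--Karpelevich formula evaluates $J_\mu(f)$. The second step then transports the result to all $\mu$.
\end{itemize}

\subsection{Plan}

Section \ref{sect_background} collects the facts we use on the affine Grassmannian, on lattice points and on Hecke algebras. Section \ref{sect_moduli} defines the moduli spaces and describes their singularities. Section \ref{sect_central} compares them with the central Hitchin fibre. Section \ref{sect_computation} proves both theorems and gives examples.

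\section{Background on the affine Grassmannian}\label{sect_background}

\subsection{Conventions}

\begin{notations}
Fix a Borel subgroup $B=TU$ with opposite $\overline B=T\overline U$. The Weyl group is $W$ and $\rho$ is half the sum of the positive roots. We put $\fa=\Lambda\otimes\mathbb{R}$, and $\mu\leq\nu$ means that $\nu-\mu$ is a sum of positive coroots. The symbol $B'=TU'$ stands for any Borel subgroup containing $T$. Its set of simple coroots is $\Delta_{B'}$, a basis of $\Lambda$.

Let $\mathcal{C}$ be the set of $W$-conjugates of the fundamental weights. It is stable under $\chi\mapsto-\chi$. For $\chi\in\mathcal{C}$, let $P_\chi$ be the maximal parabolic subgroup whose roots satisfy $\langle\chi,\alpha^\vee\rangle\geq0$. A point $\theta\in\fa$ is \emph{generic} if $\langle\chi,\theta\rangle\notin\mathbb{Z}$ for all $\chi\in\mathcal{C}$. We fix such a point.
\end{notations}

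Intersection complexes have rational coefficients and are normalized to be the constant sheaf in degree $0$ on the smooth locus. We regard them as mixed Hodge modules \cite{Sai}, see \cite{Tub} for stacks. The group $IH^i$ has weights $\geq i$. The $i$-th cohomology of the restriction of an intersection complex to a proper subspace has weights $\leq i$. A separated Deligne--Mumford stack and its coarse space have the same intersection cohomology.

We also use a theorem of Katz \cite[Appendix]{HRV}. Suppose that a complex variety has a model over a finitely generated subring of $\C$, and that a fixed polynomial $N$ counts the points of all its specializations to finite fields. Then its $E$-polynomial is $N(q)$, where $q$ is the product of the two Hodge variables.

\subsection{Moment polytopes}

The ground field is $\C$ or $\Fq$. Let $K$ be the field of Laurent series in $z$, with ring of integers $O$. Let $\Gr=G(K)/G(O)$, with neutral component $\Gr^\circ$. The relative position $\pos(x,y)$ is the dominant coweight $\mu$ with $x^{-1}y\in G(O)z^\mu G(O)$. The Schubert variety $\overline{\Gr}{}^\mu$ is defined by $\pos(1,y)\leq\mu$. Over $\C$ it is normal, of dimension $\langle2\rho,\mu\rangle$.

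A family $(a_{B'})$ of points of $\fa$ is \emph{positive} if $a_{B'}-a_{B''}\in\mathbb{R}_{\geq0}\gamma$ whenever $B''$ is the reflection of $B'$ in $\gamma\in\Delta_{B'}$. Its convex hull is then cut out by the inequalities $\langle\chi,a\rangle\leq\langle\chi,a_{B'}\rangle$, for $\chi\in\mathcal{C}$ and $B'\subset P_\chi$.

For $x\in\Gr^\circ$ define $H_{B'}(x)\in\Lambda$ by $x\in U'(K)z^{H_{B'}(x)}G(O)$. These points form a positive family \cite{Ar91,Kam}, whose convex hull is $\Pol(x)$. We write $h_\chi(x)$ for the maximum of $\chi$ on $\Pol(x)$. One has $\Pol(z^\nu x)=\nu+\Pol(x)$. Over $\C$, after identifying $\fa$ with its dual by an invariant form, $\Pol(x)$ is the moment polytope of $\overline{Tx}$ for the determinant line bundle \cite{Kam}. Put
\[
\Gr^\theta=\{x\in\Gr^\circ\mid\theta\in\Pol(x)\},\qquad S=U(K)/U(O)\subset\Gr^\circ .
\]
Then $\Gr^\circ$ is the disjoint union of the $z^\nu S$, $\nu\in\Lambda$. For $x\in S$ put $\beta(x)=-H_{\overline B}(x)\geq0$. Over $\Fq$ the map $\beta$ has finite fibres.

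\begin{lemma}\label{lem_bounded}
Let $\lambda\in\Lambda$ be dominant. There is a bounded subset of $U(K)$, depending only on $\lambda$, with the following property. It contains every $u$ such that $\pos(u,tz^\mu u)\leq\mu+\lambda$ for some dominant $\mu$ and some regular $t$.
\end{lemma}

\begin{proof}
Put $\delta=tz^\mu$ and $n=u^{-1}\delta u\delta^{-1}$, so that $u^{-1}\delta u=n\delta$. Take a representation $R$ with a lowest weight vector $a$ of regular weight $\xi$. The hypothesis gives $n\delta a\in z^{\langle\xi,\mu+\lambda\rangle}R(O)$, hence $na\in z^{\langle\xi,\lambda\rangle}R(O)$. The orbit map $U\to R$ of $a$ is finite, so $n$ is bounded. In root coordinates the map $u\mapsto n$ is triangular over $O$, with diagonal coefficients $\alpha(\delta)-1\in O^\times$. Its inverse is therefore given by polynomials over $O$ of bounded degree.
\end{proof}

\subsection{Lattice points}

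For $a\in\fa$, let $\lfloor a\rfloor_{B'}\in\Lambda$ be obtained by rounding down the coordinates of $a$ in the basis $\Delta_{B'}$. For a positive family with convex hull $Q$, Brion's formula \cite{Bri} reads
\begin{equation}\label{eq_brion}
\sum_{\nu\in\Lambda\cap Q}y^\nu=\sum_{B'}\frac{y^{\lfloor a_{B'}\rfloor_{B'}}}{\prod_{\gamma\in\Delta_{B'}}(1-y^{-\gamma})}.
\end{equation}
Let $n_\theta(Q)$ be the number of points of $\Lambda$ in $Q-\theta$. Let $\Pi$ be the convex hull of the points $p_{B'}$, where $p_{B'}$ is the sum of the positive coroots of $B'$.

\begin{lemma}\label{lem_lattice}
\begin{enumerate}
\item Let $Q$ be the convex hull of a positive family in $\Lambda$. For large integers $N$, the number of $\nu\in\Lambda$ with $\nu+Q\subset\theta+N\Pi$ is a polynomial in $N$. Its constant term is $(-1)^rn_\theta(Q)$.
\item Let $Q(m)=\sum_{\gamma>0}[-m_\gamma\gamma,0]$, where the $m_\gamma$ are non-negative integers indexed by the positive coroots. Then
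\[
n_\theta(Q(m))=\sum_F|\det F|\prod_{\gamma\in F}m_\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $N$ large the family $\theta+Np_{B'}-a_{B'}$ is positive, and the $\nu$ in question are the lattice points of its convex hull. Apply \eqref{eq_brion} with $y=\exp(\varepsilon\xi)$ for a general $\xi\in\fa^*$, and take the constant term in $\varepsilon$. The result is a polynomial in $N$. Since $\theta$ is generic,
\[
\lfloor\theta-a_{B'}\rfloor_{B'}=-\lfloor a_{B'}-\theta\rfloor_{B'}-\sum_{\gamma\in\Delta_{B'}}\gamma .
\]
So at $N=0$ each term is $(-1)^r$ times the corresponding term of \eqref{eq_brion} for $Q-\theta$, evaluated at $y^{-1}$. This proves the first point.

The zonotope $Q(m)$ is tiled by one lattice translate of each parallelepiped $\sum_{\gamma\in F}[0,m_\gamma\gamma]$, see \cite{She}. Every hyperplane spanned by coroots is the kernel of some $\chi\in\mathcal{C}$. Hence $\theta+\Lambda$ avoids the boundaries of the tiles, and it misses $Q(m)$ if $Q(m)$ has empty interior. It meets each tile in as many points as the volume of that tile.
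\end{proof}

\subsection{Hecke algebras}

The ground field is now $\Fq$. Haar measures on unipotent groups give volume $1$ to the $O$-points. The Satake transform of a compactly supported, $G(O)$-bi-invariant function $f$ is
\[
\widehat f=\sum_\nu\widehat f_\nu e^\nu,\qquad \widehat f_\nu=q^{\langle\rho,\nu\rangle}\int_{U(K)}f(nz^\nu)\,dn .
\]
It is an algebra isomorphism onto the $W$-invariant finite sums. The function $f$ is supported on $\overline{\Gr}{}^\lambda$ if and only if all exponents of $\widehat f$ are $\leq\lambda$. The change of variables $u\mapsto n$ of Lemma \ref{lem_bounded} preserves the measure. So for $\mu$ dominant and $t$ regular,
\begin{equation}\label{eq_orbital_satake}
\widehat f_\mu=q^{\langle\rho,\mu\rangle}\sum_{x\in S}f(x^{-1}tz^\mu x).
\end{equation}

The next two results can be found in \cite{HKP}. Let $I\subset G(O)$ be the preimage of $B(\Fq)$.

\begin{theorem}[Bernstein]\label{th_bernstein}
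The elements $\Theta_\mu=q^{-\langle\rho,\mu\rangle}\mathbf{1}_{Iz^\mu I}$, for $\mu$ dominant, extend to a homomorphism $\nu\mapsto\Theta_\nu$ from the coweight lattice to the units of the Iwahori--Hecke algebra. On $I$-invariant functions on $\Gr$, right convolution by a spherical function $f$ equals left convolution by $\sum_\nu\widehat f_\nu\Theta_\nu$.
\end{theorem}

\begin{theorem}[Gindikin--Karpelevich]\label{th_gk}
Put $c(a)=(1-q^{-1}a)/(1-a)$. For a character $s$ of $\Lambda$ put
\[
\phi_{B',s}(x)=q^{-\langle\rho_{B'},H_{B'}(x)\rangle}s^{-H_{B'}(x)},
\]
where $\rho_{B'}$ is half the sum of the roots of $B'$. Let $\gamma$ run over the coroots that are positive for $B''=TU''$ and negative for $B'$. If $|s^\gamma|<1$ for all of them, then
\[
\int_{(U''\cap\overline{U'})(K)}\phi_{B',s}(ux)\,du=\prod_\gamma c(s^\gamma)\cdot\phi_{B'',s}(x).
\]
\end{theorem}

The convolution variety of $\bl$ consists of the chains $1=x_0,x_1,\dots,x_k$ in $\Gr$ with $\pos(x_{i-1},x_i)\leq\lambda_i$. The point $x_k$ defines a proper birational map from it to $\overline{\Gr}{}^\lambda$.

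\begin{theorem}[\cite{Lus,MV}]\label{th_satake}
Over $\C$, let $\mathcal{S}$ be the direct image of the intersection complex under this map. Its cohomology sheaves are constant along $G(O)$-orbits, vanish in odd degrees, and have type $(i,i)$ in degree $2i$. The spherical function
\[
f_{\bl}(z^\mu)=\sum_i\dim\mathcal{H}^{2i}_{z^\mu}(\mathcal{S})\,q^i
\]
has Satake transform $q^{\langle\rho,\lambda\rangle}\ch V_{\bl}$.
\end{theorem}

\section{Moduli spaces of multiplicative Higgs bundles}\label{sect_moduli}

In this section and the next, the ground field is $\C$.

\subsection{Construction}

\begin{definition}
The stack $\MM$ classifies the following data:
\begin{itemize}
\item points $z_1,\dots,z_k\in\C$, not necessarily distinct;
\item $G$-bundles $E_0,\dots,E_k$ on $\PP$, with $E_0=E_k=E$ topologically trivial;
\item isomorphisms $\varphi_i:E_i\to E_{i-1}$ over $\PP\setminus\{z_i\}$, with relative position $\leq\lambda_i$ at $z_i$;
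\item a reduction to $T$ of the fibre $E_\infty$, on which $g=\varphi_1\cdots\varphi_k$ acts as $t$.
\end{itemize}
\end{definition}

This stack is algebraic and locally of finite type, with affine diagonal. The conjugation map $G/T\times T\to G$ is \'etale along the regular elements. So the reduction of $E_\infty$ extends uniquely to a $g$-stable reduction over the formal disc at $\infty$, also in families. We call it the \emph{formal reduction}. On it $g$ acts as $t\exp(\zeta/z+\dots)$, which defines
\[
\pi=(z_1,\dots,z_k,\zeta):\MM\to\C^k\times\ft .
\]

Fix an integer $n\geq1$ such that $n\chi$ is a character of $T$ for all $\chi\in\mathcal{C}$. Let $R_\chi$ be the irreducible representation of $G$ with extremal weight $n\chi$. Over the formal disc, the formal reduction defines a line $\ell_\chi$ of weight $n\chi$ in the vector bundle $R_\chi(E)$.

\begin{definition}[Stability]
A \emph{$\chi$-reduction} is a line subbundle $\mathcal{L}\subset R_\chi(E)$ that restricts to $\ell_\chi$ on the formal disc. Equivalently, it is a $g$-stable reduction of $E$ to $P_\chi$ containing the given reduction of $E_\infty$. A geometric point of $\MM$ is \emph{stable} if
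\[
\deg\mathcal{L}+n\langle\chi,\theta\rangle<0
\]
for every $\chi\in\mathcal{C}$ and every $\chi$-reduction $\mathcal{L}$. The stable locus is $\MM^\theta$. The space $\M_{\bl}$ is the coarse space of a fibre of $\pi:\MM^\theta\to\C^k\times\ft$.
\end{definition}

\begin{remark}
On a $\chi$-reduction, $g$ acts by a constant times $\prod(z-z_i)^{n_i}$, where the integers $n_i$ are bounded in terms of $\bl$. This forces $n\langle\chi,\zeta\rangle=-\sum n_iz_i$. So for $\zeta$ outside finitely many hyperplanes, every point is stable.
\end{remark}

\begin{proposition}\label{prop_separated}
$\MM^\theta$ is open in $\MM$, and it is a separated Deligne--Mumford stack.
\end{proposition}

\begin{proof}
Put $e=\lceil-n\langle\chi,\theta\rangle\rceil$. The inequality for $\chi$ fails exactly when some nonzero map $\mathcal{O}(e)\to R_\chi(E)$ lands in $\ell_\chi$ on the formal disc. By semicontinuity, the existence of such a map modulo $z^{-N}$ is a closed condition. The space of all maps $\mathcal{O}(e)\to R_\chi(E)$ has finite dimension, so the unstable locus for $\chi$ is the intersection of these closed sets. This proves openness.

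For separatedness, let $A$ be a discrete valuation ring with uniformizer $\varpi$. Let $E,E'$ underlie two $A$-points of $\MM^\theta$, and let $\psi$ be an isomorphism of their generic fibres. Trivialize both formal reductions. Then $\psi$ becomes an element of $T(A[\![z^{-1}]\!][\varpi^{-1}])$. It is thus $\varpi^a$ times an element of $T(A[\![z^{-1}]\!])$, for some coweight $a$.

If $a=0$, then $\psi$ is regular at the generic point of the special fibre. It extends to $\PP_A$ by normality. It then identifies the intermediate bundles $E_i$, because the convolution variety is separated.

Suppose $a\neq0$. Choose $B'$ for which $-a$ is dominant, and a simple root of $B'$ that does not vanish on $a$. Let $\chi$ be the corresponding fundamental weight. Among the weights of $R_\chi$, the pairing with $a$ is minimal only at $n\chi$. Therefore $\varpi^{-n\langle\chi,a\rangle}\psi$ extends to a map $R_\chi(E)\to R_\chi(E')$ over $\PP_A$. On the special fibre this map has rank one, and on the formal disc it is a multiple of the projection to the weight $n\chi$.

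Saturate its image and the image of its transpose. On the special fibre this gives a $\chi$-reduction $\mathcal{L}'$ of $E'$, a $(-\chi)$-reduction $\mathcal{L}$ of $E$, and a nonzero map $\mathcal{L}^{-1}\to\mathcal{L}'$. Hence $\deg\mathcal{L}+\deg\mathcal{L}'\geq0$. Adding the two stability inequalities gives a contradiction.

The diagonal of $\MM^\theta$ is thus proper and affine, so it is finite. In characteristic zero this makes the stack Deligne--Mumford.
\end{proof}

\subsection{Singularities}

Put $Y=\prod_i\overline{\Gr}{}^{\lambda_i}$.

\begin{proposition}\label{prop_local}
\begin{enumerate}
\item Locally for the smooth topology, $\MM$ admits a smooth map to $Y\times\C^k$. In particular $\MM$ is normal.
\item Locally for the smooth topology, $\MM^\theta$ admits a smooth map to $Y\times\C^k\times\ft$ that lifts $\pi$. The non-empty fibres of $\pi$ on $\MM^\theta$ have pure dimension $d_{\bl}$.
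\end{enumerate}
\end{proposition}

\begin{proof}
For $j=1,2$ let $\Bun_j$ be the smooth stack of topologically trivial $G$-bundles trivialized along the divisor $j\infty$. Let $\Hk_j$ classify chains $(z_i,E_i,\varphi_i)$ with $E_0\in\Bun_j$, with no identification of $E_k$ and $E_0$. Trivialize $E_k$ along $j\infty$ so that $\varphi_1\cdots\varphi_k$ becomes $t\exp(\zeta/z)$. The two ends of the chain define maps
\[
(p_0,p_k):\Hk_1\to\Bun_1\times\Bun_1,\qquad(p_0,p_k):\Hk_2\times\ft\to\Bun_2\times\Bun_2 .
\]
The fibre product with the diagonal classifies points of $\MM$ with a trivialization of the formal reduction along $j\infty$. It is a torsor over $\MM$ under a smooth group of dimension $jr$.

Let $\Bun_{j,N}\to\C^k$ be the smooth family of stacks in which $E_0$ is also trivialized along $N(z_1+\dots+z_k)$. For $N$ large, the pull-back of $\Hk_j$ to $\Bun_{j,N}$ is covered by open substacks $\Bun_{j,N}\times Y'$ with $Y'$ open in $Y$. To see this, lift each $\overline{\Gr}{}^{\lambda_i}$ locally to polynomial loops using translates of the big cell, and reglue $E_0$ successively by these loops in the variable $z-z_i$.

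By the Jacobian criterion, it suffices to prove that
\[
dp_0-dp_k:T_{\Bun_{j,N}/\C^k}\to H^1(\PP,\ad E(-j\infty))
\]
is surjective, at all points for $j=1$ and at stable points for $j=2$. By Serre duality, a linear form vanishing on the image is $\xi\,dz$ with
\[
\xi\in H^0(\PP,\ad E((j-2)\infty)),\qquad\Ad_g\xi=\xi .
\]
On the formal disc $\xi$ takes values in $\ft$. Its invariant polynomials are regular functions on $\PP$, so there $\xi$ is a constant $\xi_0\in\ft$.

If $j=1$ then $\xi_0=0$. Suppose that $j=2$ and $\xi_0\neq0$. The orbit of $\xi_0$ is closed, so $\xi$ is everywhere conjugate to $\xi_0$. It thus reduces $E$ to the centralizer of $\xi_0$, which lies in $P_\chi\cap P_{-\chi}$ for some $\chi\in\mathcal{C}$. We obtain a $\chi$-reduction and a $(-\chi)$-reduction of opposite degrees, so the point is not stable.

For fixed $z_i$ and $\zeta$, the transversal fibre product with $j=2$ has dimension $\dim Y$. Subtracting $2r$ gives $d_{\bl}$.
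\end{proof}

Let $\IC$ be the intersection complex of $\MM^\theta$. By the proof above it comes from the intersection complex of the stack of chains, and locally it is pulled back from $Y$. This has the following consequence.

\begin{corollary}\label{cor_acyclic}
The complex $\IC$ restricts to the intersection complex on each fibre of $\pi$. Over any line in $\C^k\times\ft$, it has no vanishing cycles with respect to $\pi$.
\end{corollary}

\section{Comparison with the central Hitchin fibre}\label{sect_central}

Choose generators $b_1,\dots,b_m$ of $\C[G]^G$. For $N$ large, each expression
\[
\left(b_j(g(z))-b_j(t)\right)\prod_i(z-z_i)^N
\]
is a polynomial in $z$ of degree $<kN$. Together with $\pi$, the coefficients of these polynomials define the Hitchin map
\[
h:\MM\to\mathbb{A}=\C^k\times\ft\times\mathbb{A}' .
\]
The group $\C^*$ acts on $\MM$ by dilating the coordinate $z$. The map $h$ is equivariant, and all weights on $\mathbb{A}$ are positive. Let $\M$ be the coarse space of $\MM^\theta$, and let $\ZZ\subset\M$ be the fibre of $h$ over $0$. This section establishes the following statement.

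\begin{theorem}\label{th_central}
The map $h:\M\to\mathbb{A}$ is proper. For every fibre $\M_{\bl}$ of $\pi$ there is an isomorphism of mixed Hodge structures
\[
IH^i(\M_{\bl})\cong H^i(\ZZ,\IC),
\]
and both sides are pure of weight $i$.
\end{theorem}

\subsection{Description of the central fibre}

Put
\[
X=\{x\in\Gr^\circ\mid\pos(x,tx)\leq\lambda\},\qquad X^\theta=X\cap\Gr^\theta .
\]
Let $\widetilde X\to X$ parametrize the chains $x=x_0,x_1,\dots,x_k=tx$ with $\pos(x_{i-1},x_i)\leq\lambda_i$. This map is proper, and its fibres are those of the convolution variety. Let $\widetilde X^\theta$ be the preimage of $X^\theta$.

\begin{proposition}\label{prop_fibre}
The points of $\MM$ over $0\in\mathbb{A}$ are the $T$-orbits in $\widetilde X$. The variety $X^\theta$ is of finite type, and the stack $[\widetilde X^\theta/T]$ is proper and Deligne--Mumford. Its coarse space maps homeomorphically onto $\ZZ$.
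\end{proposition}

\begin{proof}
A point of $\widetilde X$ defines a chain of bundles trivialized on $\PP\setminus\{0\}$, with $g=t$. Conversely, suppose that $h=0$. Then all $z_i$ vanish, and $g(z)$ is conjugate to $t$ for every $z\neq0$. The variety $G/T$ is a finite \'etale cover of the class of $t$, and $\PP\setminus\{0\}$ is simply connected. So the reduction of $E_\infty$ extends uniquely to a $T$-reduction over $\PP\setminus\{0\}$ on which $g=t$. Its trivializations form a $T$-torsor. This proves the first claim.

For $x\in X$ there is exactly one $\chi$-reduction for each $\chi$, namely the constant one. Its degree is $-nh_\chi(x)$. Stability therefore means that $\theta\in\Pol(x)$.

By Lemma \ref{lem_bounded} the set $X\cap S$ is bounded. Only finitely many of its translates $z^\nu(X\cap S)$ meet $\Gr^\theta$. Hence $X^\theta$ lies in a projective $T$-stable subvariety of $X$. We can make $\theta$ rational without changing $\Gr^\theta$. Then $X^\theta$ is the semistable locus of this subvariety for the determinant bundle twisted by $\theta$. It is also the stable locus, because $\theta$ is generic. So $[X^\theta/T]$ is proper and Deligne--Mumford, and the same holds for $[\widetilde X^\theta/T]$. Finally, a continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
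\end{proof}

\subsection{Properness}

\begin{lemma}\label{lem_irreducible}
The stack $\MM$ is irreducible.
\end{lemma}

\begin{proof}
It is normal, so it is enough to show that it is connected. Take a point of $\MM$. Trivialize $E$ over $\PP\setminus\{0\}$, compatibly with the reduction at $\infty$. After dilation by $c\in\C^*$ the field is $g(z/c)$. This is regular on the complement of the divisor $z\prod(z-cz_i)=0$ in $\PP\times\C$, and it equals $t$ for $c=0$. The bundles $E_i$ are trivialized on that complement, and they extend to $c=0$ because the Beilinson--Drinfeld Grassmannian is ind-proper. The conditions defining $\MM$ are closed, so they hold in the limit. Every point is thus connected to a point of $\widetilde X$.

By Zariski's main theorem, the fibres of $\widetilde X\to X$ are connected and non-empty. It remains to show that $X$ is connected. The closure of each $T$-orbit in $X$ contains a point $z^\nu$. Let $\alpha$ be a root with $\alpha^\vee$ short, let $u_\alpha$ parametrize its root subgroup, and put $x=u_\alpha(z^{-1})$. Then $\pos(x,tx)$ is the dominant short coroot, which is $\leq\lambda$. So the closure of $Tz^\nu x$ is a curve in $X$ joining $z^\nu$ to $z^{\nu-\alpha^\vee}$. The short coroots generate $\Lambda$, and the lemma follows.
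\end{proof}

We now prove the first assertion of Theorem \ref{th_central}. In the analytic topology $\M$ is Hausdorff, locally compact and connected, and $\ZZ$ is compact. Moreover $\ZZ$ is non-empty by Proposition \ref{prop_epoly} below, whose proof does not use Theorem \ref{th_central}.

Choose a compact neighbourhood $C$ of $\ZZ$, and a polydisc $D$ centred at $0\in\mathbb{A}$ that is disjoint from $h(\partial C)$. Then $C'=C\cap h^{-1}(D)$ is open and closed in $h^{-1}(D)$, and it is proper over $D$. Both $C'$ and its complement $C''$ in $h^{-1}(D)$ are stable under dilation by $c\in(0,1]$. Every point of $\M$ enters $C'$ or $C''$ as $c\to0$. This divides $\M$ into two disjoint open sets, so $C''$ is empty. Thus $h$ is proper over $D$, and by dilation it is proper over $\mathbb{A}$.

The $\C^*$-saturation of a quasi-compact Zariski neighbourhood of $\ZZ$ is all of $\M$. So $\M$ is of finite type, and $h$ is also proper as an algebraic map.

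\subsection{Deformation of the parameters}

Choose a line through $0$ in $\C^k\times\ft$ that contains the given parameters, and let $c$ be a coordinate on it. Let $\M'$ be its preimage in $\M$, and let $\M_c$ be the fibres. The complex $\mathcal{K}=Rh_*(\IC|_{\M'})$ on $\C\times\mathbb{A}'$ is equivariant for a contracting action of $\C^*$. Its cohomology on $\C\times\mathbb{A}'$, and also on $\{0\}\times\mathbb{A}'$, is therefore its stalk at the origin. By proper base change, restriction gives isomorphisms
\[
H^*(\M',\IC)\cong H^*(\M_0,\IC)\cong H^*(\ZZ,\IC).
\]

Dilation carries the Milnor fibre of $c$ at the origin to an arbitrarily large polydisc in $\{1\}\times\mathbb{A}'$. Hence the restriction map
\[
H^*(\M',\IC)\to H^*(\M_1,\IC)
\]
is the canonical map from the stalk of $\mathcal{K}$ at the origin to the stalk of its nearby cycles. Vanishing cycles commute with the proper map $h$, and those of $\IC$ are zero by Corollary \ref{cor_acyclic}. So this restriction is an isomorphism too.

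By the same corollary, $H^*(\M_c,\IC)=IH^*(\M_c)$. All restriction maps are morphisms of mixed Hodge structures. The group $IH^i(\M_c)$ has weights $\geq i$, while $H^i(\ZZ,\IC)$ has weights $\leq i$. This completes the proof of Theorem \ref{th_central}.

\section{Computation of the intersection cohomology}\label{sect_computation}

\subsection{Computation of the weighted orbital integrals}

In this subsection the ground field is $\Fq$, and we prove Theorem \ref{th_orbital}. Both sides of the formula depend only on the restriction of $f$ to $\Gr^\circ$, so we assume that $f$ is supported there.

Put $\delta=tz^\mu$. The function $x\mapsto f(x^{-1}\delta x)$ is invariant under $\Lambda$, and it has finite support on $S$ by Lemma \ref{lem_bounded}. Therefore
\begin{equation}\label{eq_J_on_S}
J_\mu(f)=q^{\langle\rho,\mu\rangle}\sum_{x\in S}n_\theta(\Pol(x))\,f(x^{-1}\delta x).
\end{equation}

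\subsubsection{Sums over Iwahori orbits}

For $\eta\in\Lambda$ let $\Omega_\eta\subset\Gr^\circ$ be the $I$-orbit of $z^\eta$. The next proof uses the usual successive approximation in $I$, as in \cite{GHKR}.

\begin{lemma}\label{lem_iwahori}
For $\mu$ dominant,
\[
q^{\langle\rho,\mu\rangle}\sum_{x\in\Omega_\eta}f(x^{-1}\delta x)=\sum_\nu\widehat f_\nu\,\left(\Theta_{\mu-\nu}*\mathbf{1}_{\Omega_\eta}\right)(z^\eta).
\]
\end{lemma}

\begin{proof}
Let $I_1\supset I_2\supset\cdots$ be the Moy--Prasad filtration of the pro-unipotent radical of $I$, indexed by the height of affine roots. We have $[I_1,I_n]\subset I_{n+1}$. We also have $I_n=I_n^+I_n^0I_n^-$, where the factors are the intersections of $I_n$ with $U(K)$, $T(K)$ and $\overline U(K)$. Write elements of the abelian group $I_n/I_{n+1}$ as $y=(y_+,y_0,y_-)$. Since $\mu$ is dominant, $\Ad_\delta$ preserves $I_n^+$ and $\Ad_\delta^{-1}$ preserves $I_n^-$. On the graded pieces, the eigenvalues of these maps are $0$ or values of roots at $t$. None of them equals $1$.

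Put $\Psi(g)=f(z^{-\eta}gz^\eta)$, and let $\Psi_n$ be the average of $\Psi$ under left and right translation by $I_n$. Then $\Psi_n=\Psi$ for $n$ large. Let $m$ be the image of the Haar probability measure on $I_1\times I_1^0$ under $(j,s)\mapsto j^{-1}\delta js$. We claim that
\begin{equation}\label{eq_step}
\int\Psi_{n+1}\,dm=\int\Psi_n\,dm\qquad(n\geq1).
\end{equation}

Let $g\in I_1\delta I_1$ and $y,y'\in I_n$. Move $y'_+$ to the left of $\delta$ and $y_-$ to its right. This shows that $\Psi_{n+1}(ygy')$ depends on $(y,y')$ only through
\[
p(y,y')=\left(y_++\Ad_\delta y'_+,\ y_0+y'_0,\ \Ad_\delta^{-1}y_-+y'_-\right)\in I_n/I_{n+1}.
\]
For $s'\in I_n^0$ we find
\[
p(y^{-1},ys')=\left((\Ad_\delta-1)y_+,\ s',\ (1-\Ad_\delta^{-1})y_-\right).
\]
Both expressions are surjective homomorphisms onto $I_n/I_{n+1}$. So the average of $\Psi_{n+1}(y^{-1}gys')$ over $I_n\times I_n^0$ equals $\Psi_n(g)$.

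Now replace $(j,s)$ by $(jy,ss')$, which preserves the Haar measure. This changes $g=j^{-1}\delta js$ into $y^{-1}g(s^{-1}ys)s'$, and $s^{-1}ys\equiv y$ modulo $I_{n+1}$. Averaging over $y$ and $s'$ proves \eqref{eq_step}.

It follows that $\int\Psi\,dm=\Psi_1(\delta)$. The function $\Psi$ is right invariant under $I_1^0$. The group $I_1$ acts transitively on $\Omega_\eta$, and $t$ preserves $\Omega_\eta$. Hence
\[
\sum_{x\in\Omega_\eta}f(x^{-1}\delta x)=\frac1{|\Omega_\eta|}\sum_{x,x'\in\Omega_\eta}f(x^{-1}z^\mu x').
\]
The right side is $q^{-\langle\rho,\mu\rangle}(\Theta_\mu*\mathbf{1}_{\Omega_\eta}*f^\vee)(z^\eta)$, where $f^\vee(g)=f(g^{-1})$. The Satake transform of $f^\vee$ is $\sum\widehat f_\nu e^{-\nu}$. Theorem \ref{th_bernstein} concludes the proof.
\end{proof}

\subsubsection{Truncation}

\begin{lemma}\label{lem_truncation}
Fix $x\in\Gr^\circ$. The following holds for $N$ large and all $\nu\in\Lambda$. If $z^\nu x\in\Omega_\eta$, then
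\[
\eta\in\theta+N\Pi\iff\nu+\Pol(x)\subset\theta+N\Pi .
\]
\end{lemma}

\begin{proof}
Use the Iwahori factorization for $B'$ to write $z^\nu x=u\bar uz^\eta G(O)$, with $u\in U'(K)$ and $\bar u\in\overline{U'}(K)$. Then $H_{B'}(z^\nu x)=H_{B'}(\bar uz^\eta)$, and $\eta$ is a vertex of $\Pol(\bar uz^\eta)$. So $\langle\chi,\eta\rangle\leq h_\chi(z^\nu x)$ whenever $B'\subset P_\chi$. As $B'$ is arbitrary, $\eta\in\nu+\Pol(x)$. This gives the implication from right to left.

Conversely, let $\eta\in\theta+N\Pi$. Suppose that $h_\chi(z^\nu x)$ exceeds the maximum of $\chi$ on $\theta+N\Pi$, for some $\chi\in\mathcal{C}$. Since $\eta\in\nu+\Pol(x)$, both $\eta$ and $\nu$ lie within a distance independent of $N$ from the facet where $\chi$ is maximal. The roots $\alpha$ of the unipotent radical of $P_\chi$ are positive on the corresponding facet of $\Pi$. Hence $\langle\alpha,\nu\rangle$ is large when $N$ is large.

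Let $L\supset T$ be the Levi subgroup of $P_\chi$. Write $x=ulG(O)$, with $u$ in the unipotent radical and $l\in L(K)$. Then $z^\nu uz^{-\nu}\in I$, so $z^\nu l\in\Omega_\eta$. The Iwahori decomposition of the affine Grassmannian of $L$ gives $z^\nu l\in(I\cap L(K))z^\eta L(O)$. Therefore $h_\chi(z^\nu x)=\langle\chi,\eta\rangle$, a contradiction.
\end{proof}

\begin{proposition}\label{prop_linear}
Let $\mu_j\in\Lambda$ be finitely many dominant elements, and let $f_j$ be spherical functions. If $\sum_je^{-\mu_j}\widehat{f_j}=0$, then $\sum_jJ_{\mu_j}(f_j)=0$.
\end{proposition}

\begin{proof}
Put
\[
J^N_\mu(f)=q^{\langle\rho,\mu\rangle}\sum_{\eta\in\Lambda\cap(\theta+N\Pi)}\ \sum_{x\in\Omega_\eta}f(x^{-1}tz^\mu x).
\]
By Lemma \ref{lem_iwahori} this is a linear function of $e^{-\mu}\widehat f$. So $\sum_jJ^N_{\mu_j}(f_j)=0$ for every $N$. For $N$ large, Lemma \ref{lem_truncation} gives
\[
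J^N_\mu(f)=q^{\langle\rho,\mu\rangle}\sum_{x\in S}f(x^{-1}tz^\mu x)\cdot\#\{\nu\in\Lambda\mid\nu+\Pol(x)\subset\theta+N\Pi\}.
\]
By Lemma \ref{lem_lattice} and \eqref{eq_J_on_S}, this is a polynomial in $N$ with constant term $(-1)^rJ_\mu(f)$.
\end{proof}

\subsubsection{Large coweights}

Put $\mathbf{c}=\prod_{\gamma>0}c(e^\gamma)$, expanded as a power series in the $e^\gamma$.

\begin{lemma}\label{lem_gk}
One has
\begin{align*}
\sum_{x\in S}q^{-\langle\rho,\beta(x)\rangle}e^{\beta(x)}&=\mathbf{c},\\
\sum_{x\in S}n_\theta(\Pol(x))\,q^{-\langle\rho,\beta(x)\rangle}e^{\beta(x)}&=(1-q^{-1})^r\,\mathbf{c}\,\VV(q^{-1}).
\end{align*}
\end{lemma}

\begin{proof}
Fix $B'$ and integrate $\phi_{\overline B,s}(u)\,y^{H_{B'}(u)}$ over $U(K)$. Write $u=u'u''$ with $u'\in(U\cap U')(K)$ and $u''\in(U\cap\overline{U'})(K)$. Then $H_{B'}(u)=H_{B'}(u'')$. Apply Theorem \ref{th_gk} first to the integral over $u'$. Then apply it to the integral over $u''$, with $s/y$ in place of $s$. This gives
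\[
\sum_{x\in S}q^{-\langle\rho,\beta(x)\rangle}s^{\beta(x)}y^{H_{B'}(x)}=\prod_{\gamma>0}c\left(s^\gamma y^{-\epsilon_\gamma\gamma}\right),
\]
where $\epsilon_\gamma=1$ if $\gamma$ is negative for $B'$, and $\epsilon_\gamma=0$ otherwise. Setting $y=1$ proves the first formula.

Since $c(a)=1+(1-q^{-1})\sum_{m\geq1}a^m$, the right side expands as
\[
\sum_m(1-q^{-1})^{\#\{\gamma\,:\,m_\gamma>0\}}\,s^{\sum m_\gamma\gamma}\,y^{a_{B'}(m)},\qquad a_{B'}(m)=-\sum_{\gamma>0}\epsilon_\gamma m_\gamma\gamma .
\]
The points $a_{B'}(m)$ form a positive family with convex hull $Q(m)$. Multiply both sides by $y^{\lfloor-\theta\rfloor_{B'}}/\prod_{\gamma\in\Delta_{B'}}(1-y^{-\gamma})$, sum over $B'$, and set $y=1$. By \eqref{eq_brion}, the left side of the second formula equals
\[
\sum_m(1-q^{-1})^{\#\{\gamma\,:\,m_\gamma>0\}}\,e^{\sum m_\gamma\gamma}\,n_\theta(Q(m)).
\]
Insert the value of $n_\theta(Q(m))$ from Lemma \ref{lem_lattice}. For a given $F$ the sum over $m$ factors. A coroot outside $F$ contributes $c(e^\gamma)$, and a coroot in $F$ contributes
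\[
\frac{(1-q^{-1})e^\gamma}{(1-e^\gamma)^2}=c(e^\gamma)\,\frac{(1-q^{-1})e^\gamma}{(1-e^\gamma)(1-q^{-1}e^\gamma)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_large}
Fix a dominant $\lambda\in\Lambda$. Suppose that $\langle\alpha,\mu\rangle$ is large enough for all positive roots $\alpha$, in terms of $\lambda$. Then Theorem \ref{th_orbital} holds for every $f$ supported on $\overline{\Gr}{}^{\mu+\lambda}$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq_large}
f(x^{-1}\delta x)=f(z^{\mu+\beta(x)})\qquad\text{for all }x\in S .
\end{equation}
Both sides vanish outside a finite set depending only on $\lambda$. For the left side this is Lemma \ref{lem_bounded}. The right side vanishes unless $\beta(x)\leq\lambda$.

For $x$ in this finite set, choose a representative $u\in U(K)$. Write $u=\bar uz^{-\beta(x)}g_0$ with $\bar u\in\overline U(K)$ and $g_0\in G(O)$. Then
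\[
u^{-1}\delta u=\left(u^{-1}(\delta u\delta^{-1})u\right)\cdot g_0^{-1}z^{\beta(x)}\delta\cdot\left(\delta^{-1}\bar u^{-1}\delta\right).
\]
The two outer factors tend to $1$ as $\mu$ becomes large, so they lie in $G(O)$. This proves \eqref{eq_large}. The same argument applies with $\mu$ replaced by $\mu+\beta'$, for $0\leq\beta'\leq\lambda$.

Put $\Phi=\sum_{0\leq\beta\leq\lambda}q^{\langle\rho,\mu+\beta\rangle}f(z^{\mu+\beta})\,e^\beta$. By \eqref{eq_orbital_satake}, \eqref{eq_large} and the first formula of Lemma \ref{lem_gk},
\[
\widehat f_{\mu+\beta'}=\langle\Phi,e^{\beta'}\mathbf{c}\rangle\qquad\text{for all }\beta'\geq0,
\]
both sides being zero unless $\beta'\leq\lambda$. By \eqref{eq_J_on_S}, \eqref{eq_large} and the second formula,
\[
J_\mu(f)=(1-q^{-1})^r\left\langle\Phi,\mathbf{c}\,\VV(q^{-1})\right\rangle=(1-q^{-1})^r\sum_{\beta'}\VV_{\beta'}(q^{-1})\,\widehat f_{\mu+\beta'} .\qedhere
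\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_orbital}]
Choose a dominant $\lambda\in\Lambda$ such that $f$ is supported on $\overline{\Gr}{}^\lambda$. Let $\kappa\in\Lambda$ be dominant and far from the walls. The product $\prod_{w\in W}(1-e^{w\kappa-\kappa})$ is zero, because of its factor with $w=1$. Expanding it gives
\[
1=\sum_{j=1}^{|W|}e^{-j\kappa}\,\widehat{g_j},
\]
where $(-1)^{j-1}\widehat{g_j}$ is the $j$-th elementary symmetric function of the $e^{w\kappa}$. This element is $W$-invariant with exponents $\leq j\kappa$, so it defines a spherical function $g_j$. Proposition \ref{prop_linear} now gives
\[
J_\mu(f)=\sum_{j=1}^{|W|}J_{\mu+j\kappa}(f*g_j).
\]
The function $f*g_j$ is supported on $\overline{\Gr}{}^{\mu+j\kappa+\lambda}$. So Proposition \ref{prop_large} applies to every term, and the sum equals
\[
(1-q^{-1})^r\sum_j\left\langle e^{-\mu-j\kappa}\widehat f\,\widehat{g_j},\VV(q^{-1})\right\rangle=(1-q^{-1})^r\left\langle e^{-\mu}\widehat f,\VV(q^{-1})\right\rangle .\qedhere
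\]
\end{proof}

\subsection{Computation of the Poincar\'e polynomial}

We return to the ground field $\C$.

\begin{proposition}\label{prop_epoly}
The $E$-polynomial of $H^*(\ZZ,\IC)$ is
\[
q^{d_{\bl}/2}\left\langle\ch V_{\bl},\VV(q^{-1})\right\rangle .
\]
In particular $\ZZ$ is not empty.
\end{proposition}

\begin{proof}
Stratify $X^\theta$ by the varieties $X^\theta_\mu$ on which $\pos(x,tx)=\mu$. They are defined over the ring generated by the numbers $\alpha(t)$ and $(1-\alpha(t))^{-1}$. Apply Theorem \ref{th_orbital}, with trivial translation, to the characteristic function of $G(O)z^\mu G(O)$. It shows that one polynomial counts the points of every specialization of $X^\theta_\mu$ to a finite field. By Katz's theorem this polynomial is $E(X^\theta_\mu)$.

By Proposition \ref{prop_fibre} we may replace $\ZZ$ by $[\widetilde X^\theta/T]$. As $T$ is connected, passing to the torsor $\widetilde X^\theta$ multiplies the $E$-polynomial by $(q-1)^r$. The direct image of $\IC$ on $X^\theta$ has, at $x$, the stalk of $\mathcal{S}$ at $x^{-1}tx$. Theorems \ref{th_satake} and \ref{th_orbital} therefore give
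\begin{align*}
(q-1)^rE(\ZZ,\IC)&=\sum_\mu E(X^\theta_\mu)\,f_{\bl}(z^\mu)=J_0(f_{\bl})\\
&=(1-q^{-1})^r\,q^{\langle\rho,\lambda\rangle}\left\langle\ch V_{\bl},\VV(q^{-1})\right\rangle .
\end{align*}
This is the stated formula. All terms of the pairing have non-negative coefficients. Every simple coroot occurs in $\lambda$, so $\VV_\lambda\neq0$ and the pairing is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
By Theorem \ref{th_central}, the group $IH^i(\M_{\bl})\cong H^i(\ZZ,\IC)$ is pure of weight $i$. So no cancellation occurs in the $E$-polynomial of Proposition \ref{prop_epoly}. That polynomial depends only on $q$. Hence the odd groups vanish, $IH^{2i}$ has type $(i,i)$, and
\[
P(\M_{\bl},v):=\sum_i\dim IH^i(\M_{\bl})\,v^i=v^{d_{\bl}}\left\langle\ch V_{\bl},\VV(v^{-2})\right\rangle .
\]
Poincar\'e duality in dimension $d_{\bl}$ gives the formula for $P_c$.
\end{proof}

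\begin{corollary}
The space $\M_{\bl}$ is non-empty and irreducible, and $IH^i(\M_{\bl})=0$ for $i>d_{\bl}$. Its middle intersection Betti number is $\langle\ch V_{\bl},\VV(0)\rangle$.
\end{corollary}

\begin{proof}
The degree of $\VV_\beta$ is at most $\langle\rho,\beta\rangle-r$, and only the set of simple coroots can contribute in that degree. So the constant term of $P(\M_{\bl},v)$ comes from $\beta=\lambda$ alone, and it equals $1$. The other statements are read off from the formula.
\end{proof}

\subsection{Examples}

\begin{example}
Let $G=\PGL_2$ with $2n$ minuscule poles. Then
\[
P_c(\M_{\bl},v)=v^{2n-2}\sum_{m=1}^n\binom{2n}{n+m}[m]_{v^2}.
\]
For $n=2$ we get $P=1+5v^2$. This is the Poincar\'e polynomial of the rank two Hitchin surface with four punctures, as the Nahm transform predicts.
\end{example}

\begin{example}
Let $G=\PGL_3$ and $V_{\bl}=\C^3\otimes\C^3\otimes(\C^3)^*\otimes(\C^3)^*$. Write $a,b$ for the simple coroots. The weights $a+b$, $2a+b$, $a+2b$, $2a+2b$ have multiplicities $8,2,2,1$. The corresponding coefficients of $\VV$ are $1$, $2+q$, $2+q$, $(1+q)^2$. Hence $P=1+6v^2+17v^4$. This agrees with the value for rank two parabolic Higgs bundles on a sphere with five punctures \cite{BY}.
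\end{example}

\begin{example}
Let $G$ have type $G_2$, with short simple coroot $a$ and long simple coroot $b$. Then
\begin{align*}
\VV_{a+b}&=1,&\VV_{3a+b}&=3+2q+q^2,\\
\VV_{2a+b}&=2+q,&\VV_{3a+2b}&=6+3q+2q^2+q^3 .
\end{align*}
In the last coefficient, the set $\{b,3a+b\}$ contributes its index $3$. With one pole, the representation of dimension $7$ gives $P=1+3v^2$. The adjoint representation gives $P=1+3v^2+6v^4+12v^6$.
\end{example}

\end{document}
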